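\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\mm{{\mathbf m}}
\newcommand\kk{{\mathbf k}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\U{\mathrm{U}}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\hyp[3]{{}_2H_1\!\left(\begin{smallmatrix}#1\\#2\end{smallmatrix};#3\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[One-step spherical functions and principal minors]{One-step spherical functions of $(\SU(n+1),\U(n))$ by means of four principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

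\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pacharoni and Tirao that describes the irreducible spherical functions of $(\SU(n+1),\U(n))$ of $K$-type $(m+\ell,\dots,m+\ell,m,\dots,m)$, $m\in\ZZ$, by a matrix hypergeometric function. We work with a single entry of the spherical function. This entry is a polynomial in four principal minors, and the two invariant differential operators of the problem are computed on it by the product rule and Cramer's rule. The conjugating function $\Psi$ comes from the binomial theorem, and the eigenvalues are read off from a leading term. No radial parts are needed.
\end{abstract}

\maketitle

\section{Spherical functions}

\noindent Let $n\ge2$, $N=n+1$, $G=\SU(N)$ and $K=\mathrm S(\U(n)\times\U(1))$. We identify $K$ with $\U(n)$ through the upper left block. Given an irreducible unitary representation $(\pi,V_\pi)$ of $K$, a \emph{spherical function of type $\pi$} is a continuous matrix-valued function $\Phi$ on $G$ with $\Phi(e)=I$ and
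$$\Phi(g)\Phi(g')=\dim V_\pi\int_K\tr\pi(\kappa^{-1})\,\Phi(g\kappa g')\,d\kappa .$$
Up to equivalence, the irreducible ones are obtained by compressing an irreducible unitary representation of $G$ to its $\pi$-isotypic component, when this is nonzero. Two of them are equivalent exactly when the representations are; see \cite{T1,GV}.

Fix integers $m\in\ZZ$, $\ell\ge0$ and $1\le k\le n-1$. From now on $\pi$ has the \emph{one-step} highest weight
$$\kk=(\underbrace{m+\ell,\dots,m+\ell}_{k},\underbrace{m,\dots,m}_{n-k}).$$
Our purpose is to reprove the main result of Pacharoni and Tirao \cite[Theorem 5.3]{PT}, which determines the irreducible spherical functions of this type. It appears below as Theorem \ref{main}, together with their results on the degree and the leading coefficient \cite[Theorem 5.8, Proposition 5.9]{PT}.

The proof in \cite{PT} follows the treatment of $n=2$ in \cite{GPT}. Two invariant operators are carried to the projective space, then to one variable, and are finally conjugated to hypergeometric form; the details of the first two steps are deferred to another paper. The eigenvalues are found from quadratic and cubic Casimir elements, and polynomiality from an expansion in a Hilbert space. Later, Heckman and van Pruijssen \cite{HvP} proved polynomiality by representation theory for all $K$-types, and van Pruijssen and Rom\'an \cite{vPR} reduced the computation of the Casimir operator to that of the spherical functions of degree zero. Their methods are more general than ours, but the theorem also involves the explicit form of a second operator. Here both operators come out of one short computation, Proposition \ref{operators}.

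Besides the description of spherical functions recalled above, we use only elementary representation theory and Weyl's branching rule \cite{VK}: the $\U(N)$-module of highest weight $\mm=(m_1,\dots,m_N)$ restricts to $\U(n)$ as the sum, without multiplicities, of the modules $(k_1',\dots,k_n')$ with $m_i\ge k_i'\ge m_{i+1}$ for all $i$. No result of \cite{PT} is assumed. Put
$$S=\{(w,r)\in\ZZ\times\ZZ:\ w\ge0,\ 0\le r\le\ell,\ m+w+r\ge0\},$$
$$\mm(w,r)=(w+m+\ell,\underbrace{m+\ell,\dots,m+\ell}_{k-1},m+r,\underbrace{m,\dots,m}_{n-k-1},-w-r).$$

\begin{lem}\label{branching}
An irreducible $\U(N)$-module contains the $\U(n)\times\U(1)$-module $\pi\otimes1$ if and only if its highest weight is $\mm(w,r)$ with $(w,r)\in S$. The restrictions of these modules to $G$ are pairwise inequivalent, contain $\pi$ exactly once, and exhaust the irreducible $G$-modules containing $\pi$.
\end{lem}
\begin{proof}
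Write $|\cdot|$ for the sum of the coordinates. The center of $\U(N)$ acts by scalars, so $\zeta\in\U(1)$ acts on the summand $\kk'$ of $\mm$ by $\zeta^{|\mm|-|\kk'|}$. Hence $\pi\otimes1$ occurs exactly when $\kk$ interlaces $\mm$ and $|\mm|=|\kk|$, that is, when $\mm=\mm(w,r)$ with $(w,r)\in S$.

The group $\U(n)\times\U(1)$ is generated by $K$ and the center of $\U(N)$, so the summands stay irreducible and inequivalent under $K$. An irreducible $G$-module extends to $\U(N)$, uniquely up to a power of $\det$. If it contains $\pi$, exactly one extension makes $\U(1)$ act trivially on that summand, which is then $\pi\otimes1$.
\end{proof}

The irreducible spherical functions of type $\pi$ are therefore the compressions $\Phi_{w,r}:G\to\End(V_\pi)$ of the modules $\mm(w,r)$, $(w,r)\in S$. We extend them holomorphically to $\GL(N,\CC)$, and regard $\U(n)$ as the subgroup $\U(n)\times\{1\}$.

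Let $g_\theta\in G$ act by $\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$ on the coordinates $1,N$ and fix the others. Every double coset of $K$ contains some $g_\theta$ with $0\le\theta\le\pi/2$. Under the group $\U(n-1)$ of the coordinates $2,\dots,n$, the branching rule gives $V_\pi=V_0\oplus\dots\oplus V_\ell$, where $V_s$ has highest weight $(m+\ell,\dots,m+\ell,m+s,m,\dots,m)$ with $m+s$ in place $k$. The matrix $\diag(c,1,\dots,1)$ acts on $V_s$ by $c^{m+\ell-s}$. Since $g_\theta$ commutes with $\U(n-1)$, Schur's lemma allows us to write
\begin{equation}\label{H}
\Phi_{w,r}(g_\theta)|_{V_s}=(\cos\theta)^{m+\ell-s}h_s(u)\,I,\qquad u=\sin^2\theta,\quad 0\le\theta<\pi/2 .
\end{equation}
The column vector $H_{w,r}=(h_0,\dots,h_\ell)^t$ determines $\Phi_{w,r}$. It is the function $H$ of \cite{PT}, in the variable $u$.

\section{The differential operators $D$ and $E$}

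\noindent We view the matrix units $E_{ij}$ as left invariant holomorphic vector fields on $\GL(N,\CC)$, and write $X_j=E_{jN}$, $Y_j=E_{Nj}$. Unless otherwise indicated, sums in this section run from $1$ to $n$. The invariant operators of \cite{PT} are
$$\Delta_P=\sum_jY_jX_j,\qquad \Delta_Q=\sum_{i,j}Y_iX_jE_{ij}.$$

\subsection{Reduction to two variables}
For $g\in\GL(N,\CC)$ let $a=g_{NN}$ and $b=(g^{-1})_{NN}$, and let $p$ and $q$ be the principal minors of $g$ on the index sets $\{1,\dots,k\}$ and $\{1,\dots,k,N\}$. Thus $b\det g$ is the determinant of the upper left $n\times n$ block $A(g)$. Set
$$f=(b\det g)^mp^\ell,\qquad t=ab,\qquad y=\frac{bq}p,\qquad u=1-t,\qquad v=1-y .$$

Let us evaluate these at $g=Bg_\theta B^{-1}$, where $B\in\U(n)$ and $c=\cos\theta>0$. If $z$ is the first column of $B$, then $A(g)=A(g^{-1})=I+(c-1)zz^*$. Put $x=|z_1|^2+\dots+|z_k|^2$, which takes all values in $[0,1]$. Using Jacobi's theorem on complementary minors for $q$, we get $a=b=c$, $p=cx+1-x$ and $q=x+c(1-x)$. Hence
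\begin{equation}\label{values}
f=c^m(cx+1-x)^\ell,\qquad u=\sin^2\theta,\qquad v=\frac{u(1-x)}{cx+1-x}.
\end{equation}
These points $(u,v)$ cover an open subset of $\RR^2$, so $t$ and $y$ are algebraically independent.

The field $E_{ij}$ acts on a minor of $g$ by substituting column $i$ for column $j$, and gives zero if column $j$ is absent. Also $E_{ij}b=-\delta_{iN}(g^{-1})_{jN}$. For $i,j\le n$ it follows that:
\begin{itemize}
\item $X_j$ annihilates $b,p,\det$, and $Y_j$ annihilates $a,q,\det$;
\item $X_ja=g_{Nj}$, $X_jq=0$ if $j\le k$, and $Y_jp=0$ if $j>k$;
\item if $i\ne j$, then $E_{ij}$ annihilates $a,b,\det$, and also $p,q$ unless $j\le k<i$;
\item $E_{ii}$ annihilates $t,y$, and multiplies $f$ by the $i$th entry of $\kk$.
\end{itemize}

\begin{lem}\label{minors}
We have
\begin{align*}
\textstyle\sum_jY_jX_ja&=na,&\textstyle\sum_j(Y_jb)(X_ja)&=ab-1,&\textstyle\sum_j(Y_jp)(X_ja)&=ap-q,\\
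\textstyle\sum_jY_jX_jq&=(n-k)q,&\textstyle\sum_j(Y_jb)(X_jq)&=bq-p,&\textstyle\sum_j(Y_jp)(X_jq)&=0,
\end{align*}
and, for $k<i\le N$,
\begin{equation}\label{cramer}
\sum_{j\le k}g_{Nj}E_{ij}p=p\,g_{Ni}-E_{iN}q,\qquad
\sum_{j\le k}g_{Nj}E_{ij}q=q\,g_{Ni}-aE_{iN}q .
\end{equation}
\end{lem}
\begin{proof}
The first identity in \eqref{cramer} is the expansion of the minor $E_{iN}q$ along its last row, and the second is Cramer's rule for the submatrix defining $q$. Taking $i=N$ in the first gives the sum equal to $ap-q$.

Let $g_j$ be the columns of $g$. The last column of $gg^{-1}=I$ reads $\sum_j(Y_jb)g_j=bg_N-e_N$. Now $a$ and $q$ are linear in $g_N$, and become $1$ and $p$ when $g_N$ is replaced by $e_N$. This gives the two sums involving $b$. The other three are immediate from the substitution rule.
\end{proof}

Introduce the first order operators
\begin{align*}
\cS&=nt+(t-1)(m+1+t\partial_t+y\partial_y)+(t-y)(\ell-y\partial_y),\\
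\cT&=(n-k)y+(y-1)(m+1+t\partial_t+y\partial_y).
\end{align*}

\begin{prop}\label{operators}
For every polynomial $Q(t,y)$,
\begin{align*}
\Delta_P(fQ)&=f\,(\cS Q_t+\cT Q_y),\\
\big(\Delta_Q-(m-k)\Delta_P\big)(fQ)&=f\,\big[(\ell+k)\cS-\cT\big(\ell+(t-y)\partial_y\big)\big]Q_t .
\end{align*}
\end{prop}
\begin{proof}
Let $\alpha_i=X_it=bX_ia$ and $\beta_i=X_iy=(b/p)X_iq$, so that $\beta_i=0$ for $i\le k$ and $X_i(fQ)=f(\alpha_iQ_t+\beta_iQ_y)$. For a monomial $Q=t^dy^e$ we have
$$bfQ=(\det g)^m\,a^d\,b^{m+1+d+e}\,p^{\ell-e}\,q^e .$$
The product rule and Lemma \ref{minors} give
\begin{align*}
\textstyle\sum_iY_i(\alpha_ifQ)&=\big[nt+(m+1+d+e)(t-1)+(\ell-e)(t-y)\big]fQ,\\
\textstyle\sum_iY_i(\beta_ifQ)&=\big[(n-k)y+(m+1+d+e)(y-1)\big]fQ .
\end{align*}
By linearity, for every polynomial $Q$,
\begin{equation}\label{div}
\textstyle\sum_iY_i(\alpha_ifQ)=f\,\cS Q,\qquad \sum_iY_i(\beta_ifQ)=f\,\cT Q .
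\end{equation}
This proves the first formula.

Next, $\Delta_Q-(m-k)\Delta_P=\sum_iY_i\Omega_i$ with $\Omega_i=\sum_jX_jE_{ij}-(m-k)X_i$. By \eqref{div}, the second formula will follow from
\begin{equation}\label{Omega}
\Omega_i(fQ)=(\ell+k)\,\alpha_ifQ_t-\beta_if\big(\ell+(t-y)\partial_y\big)Q_t .
\end{equation}
For $i\le k$ only $j=i$ contributes, so $\Omega_i(fQ)=(\ell+k)X_i(fQ)$, which is \eqref{Omega}. For $i>k$ the term $j=i$ is $mX_i(fQ)$, and the other nonzero terms have $j\le k$. For these $X_jE_{ij}=E_{ij}X_j-X_i$ and $E_{ij}\alpha_j=\alpha_i$, whence
$$\Omega_i(fQ)=\sum_{j\le k}E_{ij}(\alpha_jfQ_t)=k\alpha_ifQ_t+\Theta(fQ_t),\qquad \Theta=\sum_{j\le k}\alpha_jE_{ij}.$$
The derivation $\Theta$ annihilates $a,b,\det$, and \eqref{cramer} says that $\Theta p=p(\alpha_i-\beta_i)$ and $\Theta q=q\alpha_i-ap\beta_i$. Thus $\Theta f=\ell(\alpha_i-\beta_i)f$, $\Theta t=0$ and $\Theta y=(y-t)\beta_i$, and \eqref{Omega} follows.
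\end{proof}

\subsection{The operators in matrix form}
It remains to translate Proposition \ref{operators} into the notation of \cite{PT}. Define matrices $J,L,R$ on $\CC^{\ell+1}$, with coordinates numbered from $0$ to $\ell$, by
$$(JF)_s=sF_s,\qquad (LF)_s=sF_{s-1},\qquad (RF)_s=\rho_sF_{s+1},\quad \rho_s=(\ell-s)(n-k+s).$$
The matrices of \cite[Propositions 3.3 and 3.4]{PT} are
\begin{gather*}
C=m+\ell+1-J-L,\qquad U=n+m+\ell+1+J,\qquad V=J(n+m-k+J)-R,\\
M_1=m+\ell-J,\qquad M_0=M_1-L,\qquad P_1=M_1U+R,\\
P_0=(m+\ell)(m+\ell+1)+\ell(n-k)-2J(n+m-k+J)-(n-k+\ell+2m+J)L+R,
\end{gather*}
and the two operators, acting on $\CC^{\ell+1}$-valued functions of $u$, are
\begin{align*}
DF&=u(1-u)F''+(U-C-uU)F'-VF,\\
EF&=(1-u)(M_0-M_1+uM_1)F''+(P_1-P_0-uP_1)F'-(m-k)VF .
\end{align*}
We abbreviate
$$\Gamma=U-C=n+2J+L,\qquad Z=k(n+\ell)+J(n-1+J)+LU .$$
Since $JL=L(J+1)$, we have $P_1-P_0=(m-k)\Gamma+Z$, and so
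\begin{equation}\label{EminusD}
E-(m-k)D=\Big[(1-u)\big(u(\ell+k-J)-L\big)\partial_u+Z-u\big((\ell+k-J)U+R\big)\Big]\partial_u .
\end{equation}
To a $\CC^{\ell+1}$-valued polynomial $F(u)$ we attach the scalar polynomial
$$\widehat F(u,v)=\sum_{s=0}^\ell\binom\ell sF_s(u)\,v^s .$$

\begin{prop}\label{matrixform}
We have $\Delta_P(f\widehat F)=-f\,\widehat{DF}$ and $\Delta_Q(f\widehat F)=-f\,\widehat{EF}$.
\end{prop}
\begin{proof}
Under $F\mapsto\widehat F$ the matrices become $J=v\partial_v$, $L=v(\ell-J)$ and $R=(n-k+J)\partial_v$. Substituting $t=1-u$ and $y=1-v$, we find $\ell+(t-y)\partial_y=\ell-J+u\partial_v$ and
\begin{align*}
\cS&=u(1-u)\partial_u+n+J+L-u(n+m+\ell+1),\\
\cT&=v(1-u)\partial_u+n-k+J-v(n+m-k+1+J).
\end{align*}
Consequently
\begin{align*}
\cT\partial_v&=(1-u)J\partial_u-V,\\
\cT u\partial_v&=u(1-u)J\partial_u+(1-u)J-uV,\\
\cT(\ell-J)&=(1-u)L\partial_u+(n-k+J)(\ell-J)-L(n+m-k+1+J).
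\end{align*}
The first line gives $\cS\partial_u+\cT\partial_v=D$. By the other two, $(\ell+k)\cS-\cT(\ell-J+u\partial_v)$ is the bracket in \eqref{EminusD}. Indeed, the terms with $\partial_u$ visibly agree, and the remaining ones agree because
\begin{gather*}
(\ell+k)(n+J+L)-J-(n-k+J)(\ell-J)+L(n+m-k+1+J)=Z,\\
(\ell+k)(n+m+\ell+1)-J-V=(\ell+k-J)U+R .
\end{gather*}
Now apply Proposition \ref{operators}, with $\partial_t=-\partial_u$ and $\partial_y=-\partial_v$.
\end{proof}

\section{Hypergeometrization}

\noindent Fix a unit highest weight vector $\xi\in V_\pi$ and consider the single entry
$$\varphi_{w,r}(g)=\langle\Phi_{w,r}(g)\xi,\xi\rangle .$$
We compare it with matrix coefficients of tensor products. This kind of triangularity argument goes back to Vretare \cite{V} for zonal spherical functions, and is used for matrix-valued ones in \cite{KvPR,KL}. The idea of building everything from a few generating vectors is that of the extended weight monoid; see \cite{PvP}.

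\begin{prop}\label{polynomial}
For $(w,r)\in S$ there is a unique $\CC^{\ell+1}$-valued polynomial $F_{w,r}$ with $\varphi_{w,r}=f\widehat F_{w,r}$. It has degree $w$, and its leading coefficient has the form $(x_0,\dots,x_r,0,\dots,0)^t$ with $x_r\ne0$.
\end{prop}
\begin{proof}
Order $S$ lexicographically. This agrees with the lexicographic order of the weights $\mm(i,j)$, and every element has finitely many predecessors. For $(i,j)\in S$ the exponents of $a,b,p,q$ in
$$f_{ij}=f\,t^iy^j=(\det g)^m\,a^i\,b^{m+i+j}\,p^{\ell-j}\,q^j$$
are nonnegative. Let $\omega=e_1\wedge\dots\wedge e_k$. Then $f_{ij}(g)=\langle g\eta,\eta\rangle$ for the vector
$$\eta=e_N^{\otimes i}\otimes(e_N^*)^{\otimes(m+i+j)}\otimes\omega^{\otimes(\ell-j)}\otimes(\omega\wedge e_N)^{\otimes j}$$
in the corresponding tensor product of copies of $\CC^N$, $(\CC^N)^*$, $\Lambda^k\CC^N$ and $\Lambda^{k+1}\CC^N$, twisted by $\det^m$. The largest weight of this module is $\mm(i,j)$, and $\eta$ is a highest weight vector for $\U(n)\times\U(1)$ of weight $(\kk,0)$.

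Decompose the module into orthogonal irreducible summands. Each nonzero component of $\eta$ is again such a highest weight vector. By Lemma \ref{branching} it is a multiple of $\xi$ in a summand $\mm(i',j')$, and $(i',j')\le(i,j)$. Hence $f_{ij}$ is a linear combination of the $\varphi_{i',j'}$ with $(i',j')\le(i,j)$.

The $f_{ij}$ are linearly independent. Counting dimensions, the $f_{ij}$ and the $\varphi_{i,j}$ indexed by any finite initial segment of $S$ are two bases of the same space. Thus $\varphi_{w,r}/f$ is a nonzero multiple of $t^wy^r$ plus a combination of monomials $t^iy^j$ with $(i,j)<(w,r)$ in $S$. Putting $t=1-u$ and $y=1-v$ gives the assertion.
\end{proof}

Let $\Psi(u)$ be the lower triangular matrix with entries $\Psi_{sj}=\binom sju^j$, $0\le s,j\le\ell$. It was found in \cite{PT2}, following \cite{RT}, by solving the differential equations that make the conjugated Casimir operator hypergeometric. Here it arises as follows.

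\begin{prop}\label{psi}
We have $H_{w,r}=\Psi F_{w,r}$.
\end{prop}
\begin{proof}
Take $g=Bg_\theta B^{-1}$, $c$ and $x$ as in \eqref{values}, and let $\nu_s$ be the squared norm of the component of $\pi(B)^{-1}\xi$ in $V_s$. Realizing $\xi$ as $\omega^{\otimes\ell}$ twisted by $\det^m$, we see that $\langle\pi(A(g))\xi,\xi\rangle=f(g)$. Since $A(g)=B\diag(c,1,\dots,1)B^{-1}$, this says that $\sum_sc^{m+\ell-s}\nu_s=c^m(cx+1-x)^\ell$ for all $c\in(0,1]$. Hence
\begin{equation}\label{nu}
\nu_s=\binom\ell sx^{\ell-s}(1-x)^s .
\end{equation}
By \eqref{H}, $\varphi_{w,r}(g)=\sum_s\nu_sc^{m+\ell-s}h_s(u)$. On the other hand, with $F=F_{w,r}$, formula \eqref{values} and the binomial theorem give
\begin{align*}
\varphi_{w,r}(g)&=c^m\sum_j\binom\ell ju^jF_j(u)\,(1-x)^j\big(cx+(1-x)\big)^{\ell-j}\\
&=\sum_s\nu_s\,c^{m+\ell-s}\sum_j\binom sju^jF_j(u).
\end{align*}
The $\nu_s$ are linearly independent functions of $x$, so we may compare coefficients.
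\end{proof}

\section{The eigenvalues of $D$ and $E$}

\noindent For $(w,r)\in S$ put
\begin{align*}
\lambda(w,r)&=-w(w+m+\ell+r+n)-r(m+r-k+n),\\
\mu(w,r)&=-w(m+\ell-r)(w+m+\ell+r+n)-r(m-k)(m+r-k+n).
\end{align*}

\begin{prop}\label{eigenvalues}
We have $DF_{w,r}=\lambda(w,r)F_{w,r}$ and $EF_{w,r}=\mu(w,r)F_{w,r}$. The eigenvalues of $\Delta_P$ and $\Delta_Q$ on $\Phi_{w,r}$ are $-\lambda(w,r)$ and $-\mu(w,r)$.
\end{prop}
\begin{proof}
All indices in $\Delta_P$ and $\Delta_Q$ are contracted, so both commute with $\U(n)\times\U(1)$. They therefore act by scalars on the unique copy of $\pi\otimes1$ in $\mm(w,r)$, and these scalars are their eigenvalues on $\Phi_{w,r}$ and on $\varphi_{w,r}$. By Proposition \ref{matrixform}, $F_{w,r}$ is an eigenfunction of $D$ and $E$ with the opposite eigenvalues. On the coefficient of $u^w$ these operators act by the upper triangular matrices
$$-w(w-1)-wU-V\qquad\text{and}\qquad-w(w-1)M_1-wP_1-(m-k)V .$$
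The last nonzero entry of that coefficient is in place $r$. So the eigenvalues are the $(r,r)$ entries of the two matrices, which are $\lambda(w,r)$ and $\mu(w,r)$.
\end{proof}

\section{The one-step spherical functions}

\subsection{The simultaneous eigenfunctions of $D$ and $E$}
The matrix $\Gamma=U-C$ is lower triangular with positive diagonal entries $n+2s$. If $F$ is analytic at $0$ and $DF=\lambda F$, differentiating $j$ times at $u=0$ gives
\begin{equation}\label{rec}
F^{(j+1)}(0)=(\Gamma+j)^{-1}\big(j(j-1)+jU+V+\lambda\big)F^{(j)}(0).
\end{equation}
Tirao's matrix hypergeometric function \cite{T2} is the power series whose derivatives at $0$ satisfy this recursion with initial value $I$. Thus
\begin{equation}\label{series}
F(u)=\hyp{U\,;\,V+\lambda}{U-C}{u}F(0).
\end{equation}
The cases $j=0,1$ of \eqref{rec} show that $(EF)(0)=M(\lambda)F(0)$, where
\begin{align*}
M(\lambda)={}&(M_0-M_1)(\Gamma+1)^{-1}(U+V+\lambda)\Gamma^{-1}(V+\lambda)\\
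&+(P_1-P_0)\Gamma^{-1}(V+\lambda)-(m-k)V .
\end{align*}
The next lemma and the idea of its proof are from \cite[Proposition 5.1]{PT}.

\begin{lem}\label{hessenberg}
For every $\lambda$, an eigenvector of $M(\lambda)$ is determined by its eigenvalue and its $0$th coordinate. In particular every eigenspace has dimension one.
\end{lem}
\begin{proof}
Using $M_0-M_1=-L$ and $P_1-P_0=(m-k)\Gamma+Z$, write
$$M(\lambda)=\big[Z-L(\Gamma+1)^{-1}(U+V+\lambda)\big]\Gamma^{-1}(V+\lambda)+(m-k)\lambda .$$
The bracket and $\Gamma^{-1}$ are lower triangular, while $V+\lambda$ is upper bidiagonal. So $M(\lambda)$ vanishes above its first superdiagonal, and for $0\le s<\ell$
$$M(\lambda)_{s,s+1}=-\Big[k(n+\ell)+s(n-1+s)+\frac{s\rho_{s-1}}{n+2s-1}\Big]\frac{\rho_s}{n+2s}<0 .$$
Row $s$ of the eigenvector equation therefore expresses coordinate $s+1$ in terms of the earlier ones.
\end{proof}

\subsection{Spherical functions}
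We can now collect our results.

\begin{thm}[Pacharoni--Tirao]\label{main}
Let $m\in\ZZ$, $\ell\ge0$ and $1\le k\le n-1$. The assignment
$$\Phi_{w,r}\longmapsto\big(\lambda(w,r),\mu(w,r)\big)$$
is a bijection from the equivalence classes of irreducible spherical functions of $(\SU(n+1),\U(n))$ of type $\kk$ onto the set of these pairs, $(w,r)\in S$. The pair consists of the eigenvalues of $-\Delta_P$ and $-\Delta_Q$. The function $\Phi_{w,r}$ is given by \eqref{H} with $H_{w,r}=\Psi F_{w,r}$ and
$$F_{w,r}(u)=\hyp{U\,;\,V+\lambda(w,r)}{U-C}{u}F_{w,r}(0),$$
where $F_{w,r}(0)$ is the unique $\mu(w,r)$-eigenvector of $M(\lambda(w,r))$ with $0$th coordinate $1$. Moreover $F_{w,r}$ is a polynomial of degree $w$ with leading coefficient $(x_0,\dots,x_r,0,\dots,0)^t$, $x_r\ne0$.
\end{thm}
\begin{proof}
By Lemma \ref{branching} the $\Phi_{w,r}$, $(w,r)\in S$, represent each class exactly once. Propositions \ref{polynomial} and \ref{psi} give $H_{w,r}=\Psi F_{w,r}$ and the last assertion. Proposition \ref{eigenvalues} identifies the eigenvalues and, with \eqref{series}, gives the formula for $F_{w,r}$. Evaluating $EF_{w,r}=\mu(w,r)F_{w,r}$ at $0$ shows that $F_{w,r}(0)$ is a $\mu(w,r)$-eigenvector of $M(\lambda(w,r))$. Its $0$th coordinate is $h_0(0)=1$, because $\Phi_{w,r}(e)=I$, and it is unique by Lemma \ref{hessenberg}.

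In particular the pair $(\lambda(w,r),\mu(w,r))$ determines $F_{w,r}$, and hence $\Phi_{w,r}$. So the assignment is injective.
\end{proof}

\begin{remark}
Negative $m$ needed no separate treatment. The condition $m+i+j\ge0$ in $S$ says precisely that the exponent of $b$ in $f_{ij}$ is nonnegative.
\end{remark}

\section{Matrix orthogonal polynomials}

\noindent We finish by recovering the orthogonality relations of \cite[Propositions 5.5 and 6.1]{PT}. Let
$$d_s=\binom{\ell+k-s-1}{\ell-s}\binom{n-k+s-1}{s},\qquad
W(u)=u^{n-1}\,\Psi(u)^*\diag\big(d_s(1-u)^{m+\ell-s}\big)\Psi(u).$$

\begin{prop}
If $(w,r)\ne(w',r')$, then $\int_0^1F_{w',r'}^*\,W\,F_{w,r}\,du=0$. When $m\ge0$, the matrices with rows $F_{w,0}^t,\dots,F_{w,\ell}^t$, for $w\ge0$, form a sequence of matrix orthogonal polynomials for $W$.
\end{prop}
\begin{proof}
For Haar distributed $B\in\U(n)$, the density of $x$ is proportional to $x^{k-1}(1-x)^{n-k-1}$. By Schur's lemma the mean of $\nu_s$ is $\dim V_s/\dim V_\pi$. Thus \eqref{nu} and the beta integral show that $\dim V_s$ is proportional to $d_s$. Likewise $u=1-|g_{NN}|^2$ has density $nu^{n-1}$ for Haar distributed $g\in G$. The function $\tr(\Phi_{w,r}\Phi_{w',r'}^*)$ is $K$-biinvariant, and its integral over $G$ vanishes by Schur orthogonality. By \eqref{H} and Proposition \ref{psi}, that integral is a positive multiple of the one in the statement.

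If $m\ge0$, then $W$ is a real symmetric matrix polynomial, positive definite on $(0,1)$. By Theorem \ref{main} the $w$th matrix has degree $w$ and an invertible lower triangular leading coefficient.
\end{proof}

\end{document}
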